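\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VR}{\mathcal{R}}
\newcommand{\rb}{\tilde{\beta}}

\title{On the Maximum Betti Numbers of Vietoris--Rips Complexes:\\
Fixed Dimension and the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:}
The Vietoris--Rips complex is a standard way to attach a topological space to a point cloud.
For an arbitrary metric on $n$ points, its $p$-th Betti number can have order $n^{p+1}$.
Let $M_{p,d}(n)$ be the largest value for $n$ points of $\R^d$, where $p\geq 2$.
In 2009, Goff placed $M_{p,d}(n)$ between $\Omega(n^{(p+1)/2})$ and $o(n^p)$ for $d\geq 5$,
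and proved $M_{p,2}(n)=O(n^{p-1})$.
We show that the exponent is $p-\Theta_p(1/d)$. Thus every dimension has a power saving over $n^p$,
but no single saving holds in all dimensions.
In the plane, we determine the exponent exactly: $M_{p,2}(n)$ is $\Theta(n^{(p+1)/2})$ for odd $p$,
and lies between $\Omega(n^{p/2})$ and $O(n^{p/2}\log^2 n)$ for even $p$.
\end{quote}

\section{Introduction}
\subsection{Background}
The Vietoris--Rips complex $\VR(S)$ of a finite set $S\subset\R^d$ consists of the subsets of $S$ with
diameter at most $1$. It is the clique complex of the geometric graph that joins points at distance at most $1$.
Its homology is a basic tool of topological data analysis. Its Betti numbers also limit how far it can be
compressed, since a complex with the same homology needs at least that many simplices (see \cite{mccabe}).

For general graphs on $n$ vertices, the $p$-th Betti number of the clique complex is maximized by a Tur\'an graph,
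where it has order $n^{p+1}$ \cite{beers}. Total Betti numbers of clique complexes are studied in
\cite{adamaszek,ant}. For \v{C}ech complexes in $\R^d$, Edelsbrunner and Pach \cite{ep} proved that the maximum is
$\Theta(n^{\min\{p+1,\lceil d/2\rceil\}})$ for $p<d$. Their bounds do not apply to Rips complexes, which can have
homology in every degree even in the plane. This leaves the following question:
\textbf{how fast can the $p$-th Betti number of a Rips complex in $\R^d$ grow?}

The problem was introduced by Goff \cite{goff}. Fix a coefficient field and put
\[
M_{p,d}(n):=\max\{\beta_p(\VR(S)) : S\subset\R^d,\ |S|\leq n\}.
\]
Goff showed that $M_{1,d}(n)$ and $M_{2,2}(n)$ are $O(n)$. For $p\geq2$, he proved
$M_{p,d}(n)=o(n^p)$ and $M_{p,2}(n)=O(n^{p-1})$. He also constructed examples of order $n^{(p+1)/2}$ when
$d\geq5$, and when $d\geq 2$ and $p$ is odd. We know of no later improvement; these are the bounds quoted in
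\cite{ep,mccabe}. For large $p$, the upper and lower exponents differ by a factor of almost two in every dimension
$d\geq 2$.

\subsection{Our Main Results and Contributions}
Throughout, $p$ and $d$ are fixed and $n\to\infty$. All results hold over every field.

\begin{thm}[Main 1]\label{main1}
Let $p\geq2$ and $d\geq2$. There are positive constants $C_1$ and $C_2$, depending on $p$ and $d$, such that for all
large $n$,
\[
C_1\, n^{\,p-5\min\{p^3/d,\ p/d^{1/3}\}}\leq M_{p,d}(n)\leq C_2\, n^{\,p-(p-1)/(d+1)}.
\]
\end{thm}

\begin{thm}[Main 2]\label{main2}
Let $p\geq1$. There are positive constants $C_1$ and $C_2$, depending on $p$, such that for all large $n$,
\[
C_1\, n^{\lceil p/2\rceil}\leq M_{p,2}(n)\leq
\begin{cases}
C_2\, n^{\lceil p/2\rceil} & (p\text{ odd})\\
C_2\, n^{\lceil p/2\rceil}\log^2 n & (p\text{ even}).
\end{cases}
\]
\end{thm}

For each $p\geq2$, Theorem \ref{main1} says that the exponent falls short of $p$ by an amount of order exactly $1/d$.
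So Goff's upper exponent is never attained, and his lower exponent is exceeded once $d$ is larger than an
absolute constant. For $p=2$, the proofs give
\[
M_{2,d}(n)=O(n^{2-1/d}),\qquad M_{2,2m+2}(n)=\Omega(n^{2-2/m}).
\]
For example, the second Betti number is $O(n^{5/3})$ in $\R^3$ and can be $\Omega(n^{8/5})$ in $\R^{12}$.
The upper bound of Theorem \ref{main2} is new for every $p\geq4$.
We do not determine the exact exponent for an individual $d\geq3$.

Our starting point is Yamaji's work on maximal cliques in random geometric graphs \cite{yamaji}.
It is built around the octahedral graph $O_k$, the complement of a perfect matching on $2k$ vertices.
Yamaji obtains induced copies of $O_k$ by rotating a pair of thin antipodal regions, and limits them through the
fact that their non-edges must cross. A theorem of Farber, Hujter, and Tuza \cite{fht} turns the latter into a bound
on maximal cliques. The clique complex of $O_k$ is a $(k-1)$-sphere, and it appears in this role in
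\cite{chambers}. We carry both halves of Yamaji's approach over to homology.

Apart from standard algebraic topology, we use two earlier theorems.

\begin{thm}[Goff \cite{goff}]\label{goff22}
$M_{2,2}(n)=O(n)$.
\end{thm}

\begin{thm}[Haussler \cite{haussler}; see {\cite[Lemma 5.14]{matousek}}]\label{packing}
Let $d>1$. Let $\mathcal F$ be a family of subsets of an $n$-element set that has at most $Cm^d$ traces on
every $m$-element subset, for $1\leq m\leq n$. Let $1\leq\delta\leq n$ be an integer. If any two members of
$\mathcal F$ have symmetric difference larger than $\delta$, then $|\mathcal F|\leq C'(n/\delta)^d$, where $C'$
depends only on $C$ and $d$.
\end{thm}

\subsection{Proof Sketch}
For the lower bound in $\R^d$, we replace the two antipodal regions by $k$ thin regions at the vertices of a regular
unit simplex. Adjacency between the regions is then governed by quadratic inequalities, which we can prescribe
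(Lemma \ref{embed}). We choose them so that there are nearly $n^{k-1}$ maximal $k$-cliques, each lying on its own
induced $O_k$. These octahedra are independent in homology. Rotated copies of the configuration are completely
adjacent to each other, so their Betti numbers multiply.

For the upper bound in $\R^d$, we delete the non-neighbors of a vertex one at a time. The deleted vertex can
always be chosen to have a neighbor with almost the same neighborhood. Its link is then almost a cone.

In the plane, the crossing condition becomes a forbidden $2\times2$ submatrix. We bound the $p$-th Betti number by the
number of certain walks in the matrix, which have $n$ possible starts and $p-1$ steps (Corollary \ref{walks}).
Two consecutive steps together have only $O(n)$ choices (Lemma \ref{two}). This settles odd $p$. For even $p$, one
step is left over. We pay for it with a bound on three consecutive steps and a condition on where a walk can end.

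\subsection{Organization of the Paper}
Section 2 sets up the homological tools and proves Theorem \ref{main1}. Sections 3.1--3.3 prove the planar lower
bound and the planar upper bound for odd $p$. Section 3.4 treats even $p$. Section 4 lists what remains open.

\section{Rips Complexes in Fixed Dimension}
\subsection{Definitions}
We write $\beta_r$ and $\rb_r$ for unreduced and reduced Betti numbers. The complex without vertices has
$\rb_{-1}=1$. A complex is acyclic if all its reduced Betti numbers vanish. The Betti numbers of a graph are those
of its clique complex. The join of graphs is their disjoint union together with all edges between different
graphs. The K\"unneth formula for joins gives
\begin{equation}\label{join}
\rb_{r+s+1}(X*Y)\geq\rb_r(X)\,\rb_s(Y).
\end{equation}

We need two consequences of the Mayer--Vietoris sequence. If $N(v)$ is the set of neighbors of $v$ in $S$, then
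\begin{equation}\label{link}
\rb_r(\VR(S))\leq\rb_r(\VR(S\setminus\{v\}))+\rb_{r-1}(\VR(N(v))).
\end{equation}
Next, let $X=X_1\cup\dots\cup X_m$ be a union of subcomplexes, and suppose that for each face the indices $s$ of the
subcomplexes containing it form an interval. Then $(X_1\cup\dots\cup X_s)\cap X_{s+1}=X_s\cap X_{s+1}$, so
\begin{equation}\label{mv}
\beta_r(X)\leq\sum_s\beta_r(X_s)+\sum_s\beta_{r-1}(X_s\cap X_{s+1}).
\end{equation}
The same inequality holds for reduced Betti numbers.

\begin{prop}\label{local}
Let $g$ be a positive function such that $g(n)/n$ is nondecreasing. Suppose that $\beta_r(\VR(S))=O(g(|S|))$
for all $r\leq p$ and all nonempty sets $S$ contained in a cube of side $4/3$. Then $M_{p,d}(n)=O(g(n))$.
\end{prop}
\begin{proof}
Every face of a Rips complex lies in the slab $s/3\leq x_1\leq (s+4)/3$ for a nonempty interval of integers $s$.
Apply \eqref{mv}, and repeat in each of the other coordinates. This bounds $\beta_p(\VR(S))$ by a sum of terms
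$\beta_r(\VR(S\cap Q))$, where $r\leq p$ and $Q$ is a box with sides at most $4/3$. Each point occurs in at most
$9^d$ terms. Since $g(m)\leq m\,g(n)/n$ for $m\leq n$, the sum is $O(g(n))$.
\end{proof}

\subsection{Lower Bound of the Betti Numbers}
Let $k\geq2$. A \emph{$(k,D)$-representation} of a finite graph assigns to each vertex $x$ a type
$c(x)\in\{1,\dots,k\}$, a vector $y_x\in\R^D$, and real numbers $f_x(j)$ for $j\neq c(x)$. Vertices of the same type
must be adjacent. For vertices of different types, the number
\[
\Phi(x,x'):=f_x(c(x'))+f_{x'}(c(x))-2\langle y_x,y_{x'}\rangle
\]
must be negative if they are adjacent and positive otherwise. A graph with such a representation also has one for
any larger $k$ and $D$.

The next lemma extends the antipodal construction of \cite{yamaji} from a segment to a simplex. Related
perturbations of configurations at unit distance are used in \cite{goff,bonamy}.

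\begin{lem}\label{embed}
If $H_1,\dots,H_t$ have $(k,D)$-representations, then their join is the geometric graph of a set in
$\R^{D+2(k-1)}$. If $t=1$, dimension $D+k-1$ suffices.
\end{lem}
\begin{proof}
Let $v_1,\dots,v_k\in\R^{k-1}$ be the vertices of a regular simplex with unit edges, centered at the origin.
Then $|v_i|^2<1/2$, and $\langle v_i,v_j\rangle<0$ for $i\neq j$. For each $i$, the vectors $v_i-v_j$ with $j\neq i$
are linearly independent. So for a vertex $x$ of type $i$, there is $g_x\in\R^{k-1}$ with
\[
2\langle v_i-v_j,g_x\rangle+|y_x|^2=f_x(j)\qquad(j\neq i).
\]
Take angles $0=\theta_1<\dots<\theta_t<\pi/2$. Place a vertex $x$ of $H_s$ at
\[
\bigl((v_{c(x)}+\epsilon^2g_x)\cos\theta_s,\ (v_{c(x)}+\epsilon^2g_x)\sin\theta_s,\ \epsilon y_x\bigr).
\]
Let $x\in H_s$ and $x'\in H_{s'}$ have types $i$ and $j$. If $s=s'$ and $i\neq j$, their squared distance is
$1+\epsilon^2\Phi(x,x')+O(\epsilon^4)$. In all other cases it tends, as $\epsilon\to0$, to
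\[
|v_i|^2+|v_j|^2-2\cos(\theta_s-\theta_{s'})\langle v_i,v_j\rangle<1.
\]
For small $\epsilon$, all required inequalities therefore hold strictly. A further small perturbation makes the
points distinct. If $t=1$, the second block of coordinates can be omitted.
\end{proof}

We now construct the graphs. Forcing a linear relation by quadratic conditions is an idea of Behrend
\cite{behrend} and Ruzsa and Szemer\'edi \cite{rs}. Gowers and Janzer \cite{gj} extended it to larger cliques.
We need a version with a single one-sided inequality for each pair of types.

\begin{prop}\label{block}
Fix $k\geq3$ and $m\geq1$. Let $L$ be a multiple of $k-1$ and $N:=L^m$. There is a graph $H$ with $k(N+1)$ vertices
and a $(k,(k-1)m)$-representation such that
\[
\rb_{k-1}(H)=\Omega\bigl(N^{\,k-1-(k-1)(k-2)/m}\bigr).
\]
\end{prop}
\begin{proof}
Let $A:=\{1,\dots,L\}^m$. Put $\lambda_1=\dots=\lambda_{k-1}=1$ and $\lambda_k=-(k-1)$, and let
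$Q_{ij}(a,a'):=-\lambda_i\lambda_j|a-a'|^2$. Since $\sum_i\lambda_i=0$,
\begin{equation}\label{square}
\sum_{i<j}Q_{ij}(a_i,a_j)=\Bigl|\sum_i\lambda_ia_i\Bigr|^2.
\end{equation}
Call $(a_1,\dots,a_k)\in A^k$ \emph{balanced} if $\sum_i\lambda_ia_i=0$, that is, if $a_k$ is the centroid of the
other entries. There are $N^{k-1}/(k-1)^m$ balanced tuples. In such a tuple, all distances are determined by the
$\binom{k-1}{2}$ squared distances among $a_1,\dots,a_{k-1}$, which are integers in $[0,mL^2]$.
By the pigeonhole principle, there are integers $\gamma_{ij}=\gamma_{ji}$ and a family $\mathcal T$ of
$\Omega(N^{k-1}L^{-(k-1)(k-2)})$ balanced tuples with $Q_{ij}(a_i,a_j)=\gamma_{ij}$ for all $i\neq j$.
By \eqref{square}, $\sum_{i<j}\gamma_{ij}=0$.

The graph $H$ has a vertex $(i,a)$ of type $i$ for each $1\leq i\leq k$ and $a\in A$. Choose
$w_1,\dots,w_k\in\R^{k-1}$ with $\langle w_i,w_j\rangle=-1$ for $i\neq j$, and put
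\[
y_{(i,a)}:=\lambda_i\,w_i\otimes a,\qquad f_{(i,a)}(j):=-\lambda_i\lambda_j|a|^2-\frac{\gamma_{ij}}2-\frac14.
\]
Then $\Phi((i,a),(j,a'))=Q_{ij}(a,a')-\gamma_{ij}-1/2$. So these two vertices are adjacent exactly when
$Q_{ij}(a,a')\leq\gamma_{ij}$.

Let $B$ exceed every $|f_{(i,a)}(j)|$. Add vertices $z_1,\dots,z_k$, where $z_i$ has type $i+1$ modulo $k$,
$y_{z_i}:=0$, $f_{z_i}(i):=B$, and $f_{z_i}(j):=-2B$ for the remaining $j$. Then $z_i$ is adjacent to $(j,a)$ exactly
when $j\neq i$. Since $k\geq3$, at most one of the two $f$-terms in $\Phi(z_i,z_j)$ equals $B$. Hence the $z_i$ are
pairwise adjacent.

Suppose that $\{(1,a_1),\dots,(k,a_k)\}$ is a clique. Then the left side of \eqref{square} is at most $0$, so the tuple is
balanced. Each entry of a balanced tuple is determined by the others. Therefore no further vertex $(i,a)$ can be
added to the clique, and neither can any $z_i$. Thus every tuple in $\mathcal T$ gives a maximal clique $\sigma$.

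The set $\sigma\cup\{z_1,\dots,z_k\}$ induces $O_k$. The fundamental $(k-1)$-cycle of this sphere has coefficient
$\pm1$ on $\sigma$ and $0$ on the other cliques from $\mathcal T$. A boundary has coefficient $0$ on every maximal
clique. So these $|\mathcal T|$ cycles are independent in homology.
\end{proof}

\begin{cor}\label{lowerd}
Let $p\geq2$.
\begin{enumerate}
\item If $m\geq1$ is an integer and $d\geq p(m+1)$, then $M_{p,d}(n)=\Omega(n^{p-p(p-1)/m})$.
\item If $K\geq5$ is an integer and $d\geq K^3$, then $M_{p,d}(n)=\Omega(n^{p-2p/K})$.
\end{enumerate}
In particular, the lower bound of Theorem \ref{main1} holds.
\end{cor}
\begin{proof}
In both parts, we take the largest $L$ that uses at most $n$ points, so $N=\Theta(n)$.
The first part is Lemma \ref{embed} and Proposition \ref{block} with $t=1$ and $k=p+1$.

For the second, split $p+1$ into $t:=\lceil(p+1)/K\rceil$ parts $k_1,\dots,k_t$ that are as equal as possible.
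Then $3\leq k_s\leq K$ and $t-1\leq p/K$. Join the graphs of Proposition \ref{block} for these $k_s$ and $m=K^2$.
By Lemma \ref{embed}, dimension $(K-1)(K^2+2)\leq K^3$ suffices. By \eqref{join}, the exponent in degree $p$ is at least
\[
\sum_s\Bigl(k_s-1-\frac{k_s-1}{K}\Bigr)\geq p+1-t-\frac pK\geq p-\frac{2p}K.
\]

If $d\geq4p$, the first part with $m=\lfloor d/p\rfloor-1\geq d/(2p)$ gives the exponent $p-2p^3/d$.
If $d\geq125$, the second part with $K=\lfloor d^{1/3}\rfloor$ gives the exponent $p-5p/d^{1/3}$.
Outside these ranges, the respective exponents are negative. The bounds then hold because $O_{p+1}$ is the geometric
graph of a regular $(2p+2)$-gon of diameter slightly more than $1$.
\end{proof}

\subsection{Upper Bound of the Betti Numbers}
By Proposition \ref{local}, we may work inside a cube of side $4/3$. Divide it into $\kappa=\kappa(d)$ cells of diameter
at most $1$. Every set $S$ in the cube has $\beta_0(\VR(S))\leq\kappa$.

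The next proposition is a form of the short edge lemma of Chazelle and Welzl \cite{cw}.

\begin{prop}\label{twin}
Let $S$ be a set of at most $n$ points in the cube, and let $F\subseteq S$ have $k\geq1$ points. There is $u\in F$ such that
$N(u)$ is empty or contains a vertex with $O(nk^{-1/d})$ non-neighbors in $N(u)$.
\end{prop}
\begin{proof}
This is trivial for $k\leq\kappa$. Otherwise, some cell contains at least $\max\{2,k/\kappa\}$ points of $F$.
An arrangement of $m$ spheres in $\R^d$ has $O(m^d)$ faces, so unit balls have $O(m^d)$ traces on $m$ points.
Apply Theorem \ref{packing} with $\delta$ a large constant multiple of $nk^{-1/d}$. It gives two points
$u,u'\in F$ in this cell whose closed neighborhoods in $S$ differ in at most $\delta$ points. (This is immediate if
$\delta\geq |S|$ or if two of the neighborhoods coincide.) The points $u$ and $u'$ are adjacent, and $u'$ is the required vertex.
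\end{proof}

Define $\mu_0:=0$ and $\mu_r:=1-\mu_{r-1}/d$. Put $e_{-1}=e_0:=0$ and $e_r:=\mu_1+\dots+\mu_r$.
Note that $0\leq\mu_r\leq1$. We use the scheme of deleting the non-neighbors of one vertex, as in
\cite{adamaszek}, and let Proposition \ref{twin} choose the order.

\begin{lem}\label{almostcone}
Let $S$ be a set of at most $n$ points in the cube. Suppose that some $w\in S$ has at most $m$ non-neighbors, where
$m\geq1$. Then $\rb_r(\VR(S))=O(n^{e_{r-1}}m^{\mu_r})$ for every fixed $r\geq0$.
\end{lem}
\begin{proof}
We use induction on $r$. The case $r=0$ is the bound $\beta_0\leq\kappa$. Let $r\geq1$.
Delete the non-neighbors of $w$ one at a time. When $k$ of them remain, delete the vertex $u$ given by
Proposition \ref{twin} for the current set. By induction,
\[
\rb_{r-1}(\VR(N(u)))=O\bigl(n^{e_{r-2}}(nk^{-1/d})^{\mu_{r-1}}\bigr)=O\bigl(n^{e_{r-1}}k^{-\mu_{r-1}/d}\bigr).
\]
The complex that remains at the end is a cone with apex $w$. By \eqref{link}, it suffices to sum over $k\leq m$.
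Since $\mu_{r-1}/d\leq1/2$, the sum is $O(n^{e_{r-1}}m^{\mu_r})$.
\end{proof}

\begin{cor}
For $p\geq1$ and $d\geq2$, we have $M_{p,d}(n)=O(n^{e_p})$. Here $e_2=2-1/d$, and in general $e_p\leq p-(p-1)/(d+1)$.
\end{cor}
\begin{proof}
Use Lemma \ref{almostcone} with $m=n$, and then Proposition \ref{local}. Summing the recurrence for $\mu_r$ gives
$e_p=p-e_{p-1}/d\leq p-(e_p-1)/d$, which rearranges to the stated inequality.
\end{proof}

Together with Corollary \ref{lowerd}, this proves Theorem \ref{main1}.

\section{Rips Complexes in the Plane}
\subsection{Definitions}
For the upper bound, Proposition \ref{local} lets us assume that $S$ lies in a square of side $4/3$.
Choose a point $z$ near its center, within distance $1$ of all of $S$ and on no line through two points of $S$.
Label the points $1,\dots,n$ in angular order around $z$. We write $x\sim y$ if $x$ and $y$ are at distance at most $1$.
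All intervals below are intervals of integers.

Define the $n\times n$ matrix $W$ by
\[
W(x,y):=\begin{cases}1&(x\geq y\text{ or }x\sim y)\\ 0&(\text{otherwise}).\end{cases}
\]
A \emph{position} is a pair (row, column) in $[1,n]^2$. We order pairs coordinatewise and write $\vee$ for the
coordinatewise maximum. Let $q=(i,j)$ be a position.
\begin{itemize}
\item A \emph{tip} of $q$ is a minimal position $(x,y)\geq q$ with $W(x,y)=1$. Thus $W$ vanishes on the rest of
$[i,x]\times[j,y]$.
\item The tip is \emph{inner} if $x>i$ and $y>j$. We write $\deg(q)$ for the number of inner tips of $q$.
\item List the tips as $c_1,\dots,c_m$ by increasing column, so that their rows decrease. The \emph{corners} of $q$
are the positions $c_s\vee c_{s+1}$. We call $c_s$ and $c_{s+1}$ the \emph{lower} and \emph{upper} tips defining this
corner. We write $q\to q'$ if $q'$ is a corner of $q$.
\end{itemize}
Only $c_1$ and $c_m$ can fail to be inner. So $q$ has at most $\deg(q)+2$ tips and at most $\deg(q)+1$ corners.

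\subsection{Lower Bound of the Betti Numbers}
For odd $p$, the following bound is due to Goff \cite{goff}. The even case only needs one more antipodal pair.

\begin{prop}\label{lower2}
$M_{p,2}(n)=\Omega(n^{\lceil p/2\rceil})$ for every $p\geq1$.
\end{prop}
\begin{proof}
For small $\epsilon$, the points $(\pm1/2,\epsilon a)$ with $1\leq a\leq N$ form two cliques connected by a perfect
matching. This graph has $\rb_1=N-1$. Take $\lceil p/2\rceil$ copies of this set. If $p$ is even, also take the pair
$(\pm(1/2+\epsilon),0)$, which has $\rb_0=1$. Rotate these sets about the origin by distinct angles in $[0,\pi)$.
As $\epsilon\to0$, they converge to distinct antipodal pairs on a circle of diameter $1$. So for small $\epsilon$, their
union has the join as its geometric graph. By \eqref{join}, it has $\rb_p\geq(N-1)^{\lceil p/2\rceil}$.
\end{proof}

\subsection{Upper Bound of the Betti Numbers}
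We first show that the non-edges of an induced $O_2$ cross in the angular order. Versions for straight segments
are in \cite{chambers,yamaji}.

\begin{prop}\label{cross}
Let $x_1<x_2<x_3<x_4$, $x_1\sim x_3$, and $x_2\sim x_4$. Then $x_1\sim x_2$ or $x_3\sim x_4$. Also, $x_2\sim x_3$ or
$x_1\sim x_4$.
\end{prop}
\begin{proof}
It suffices to show that one of the four points is adjacent to the other three. Since the two edges alternate around
$z$, we can name them $aa'$ and $bb'$ so that $b$ lies in the convex sector $aza'$ and $a$ lies in the convex sector
$bzb'$. The triangles $zaa'$ and $zbb'$ have diameter at most $1$. So we are done if $b$ lies in the first triangle or
$a$ lies in the second.

Otherwise, the segment $bb'$ is farther from $z$ than the segment $aa'$ along the ray $zb$, and nearer along the ray $za$.
Both segments meet every ray in the convex sector $azb$. Hence they intersect in a point $c$. By the triangle
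inequality, the endpoint nearest to $c$ is adjacent to both ends of the other segment.
\end{proof}

\begin{cor}
The matrix $W$ has the following property:
\begin{equation}\label{pattern}
x<x',\ \ y<y',\ \ W(x,y)=W(x',y')=1\ \Longrightarrow\ W(x,y')=1\text{ or }W(x',y)=1.
\end{equation}
\end{cor}
\begin{proof}
If $W(x',y)=0$, then $x<x'<y<y'$, and Proposition \ref{cross} gives $x\sim y'$.
\end{proof}

For a set $I$ of rows and a set $J$ of columns, let $K(I,J)$ be the following complex on the disjoint union of $I$ and $J$.
Its faces are the pairs $(\rho,\tau)$ with $\rho\subseteq I$, $\tau\subseteq J$, and $W=1$ on $\rho\times\tau$.

\begin{lem}\label{acyclic}
If $I$ and $J$ are nonempty and $W(\min I,\min J)=1$, then $K(I,J)$ is acyclic.
\end{lem}
\begin{proof}
Let $a:=\min I$ and $b:=\min J$. Suppose that a face $(\rho,\tau)$ can be extended by neither the row $a$ nor the column
$b$. Then there are $x\in\rho$ and $y\in\tau$ with $W(a,y)=W(x,b)=0$. Since $W(x,y)=1$, we have $a<x$ and $b<y$, which
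contradicts \eqref{pattern}. So $K(I,J)$ is the union of the closed stars of $a$ and $b$. Their intersection is the closed
star of the edge $ab$. All three are cones.
\end{proof}

For each $v\in[1,n]$, define
\begin{align*}
h(v)&:=\min\{x: W(x,v)=1\},\\
l(v)&:=\max\bigl(\{x<v: h(x)\leq h(v)\}\cup\{0\}\bigr),\\
j(v)&:=\min\bigl(\{y>v: h(y)<h(v)\}\cup\{n+1\}\bigr),
\end{align*}
and put $q(v):=(h(v),j(v))$. Note that $h(v)\leq v$ and $h(v)\sim v$. Finally, let
\[
K_v(a,b):=K\bigl([a,l(v)],\ \{y\in[b,n]: W(v,y)=1\}\bigr).
\]

\begin{lem}\label{reduce}
$\beta_p(\VR(S))\leq\sum_{v=1}^n\rb_{p-1}\bigl(K_v(q(v))\bigr)$.
\end{lem}
\begin{proof}
Let $C$ be the unreduced chain complex of the full simplex on $[1,n]$. Let $P$ be the subcomplex of $C\otimes C$
spanned by the $\rho\otimes\tau$ with $\max\rho\leq\min\tau$ and $W=1$ on $\rho\times\tau$. We first show that the
Alexander--Whitney map
\[
[x_0,\dots,x_m]\mapsto\sum_{s=0}^m[x_0,\dots,x_s]\otimes[x_s,\dots,x_m]
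\]
from the chains of $\VR(S)$ to $P$ is an isomorphism on homology.

Filter $P$ by $|\rho\cup\tau|$, and filter $\VR(S)$ by the sizes of its faces. Both graded complexes split over the sets
$\sigma=\{x_0<\dots<x_m\}$. In $P$, the possible generators with $\rho\cup\tau=\sigma$ are
\begin{align*}
E_s&:=[x_0,\dots,x_s]\otimes[x_s,\dots,x_m]&&(0\leq s\leq m),\\
G_s&:=[x_0,\dots,x_{s-1}]\otimes[x_s,\dots,x_m]&&(1\leq s\leq m).
\end{align*}
The graded differential is $\partial E_s=(-1)^s(G_s+G_{s+1})$ and $\partial G_s=0$, where $G_0=G_{m+1}=0$.
Call $s$ \emph{blocked} if $x_a\not\sim x_b$ for some $a<s\leq b$. Then $G_s$ belongs to $P$ exactly when $s$ is not
blocked, and $E_s$ belongs to $P$ exactly when neither $s$ nor $s+1$ is blocked.

If $\sigma$ is a clique, nothing is blocked, and the homology of this summand is spanned by $\sum_sE_s$. This is the
image of $\sigma$. Otherwise, the blocked indices form a nonempty interval $[s_1,s_2]$. Indeed, suppose that
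$a<b<a'<b'$, $x_a\not\sim x_b$, and $x_{a'}\not\sim x_{b'}$. By Proposition \ref{cross}, $x_a\not\sim x_{a'}$ or
$x_b\not\sim x_{b'}$, so all of $(b,a']$ is blocked too. The differential now maps the span of $E_0,\dots,E_{s_1-2}$
isomorphically onto that of $G_1,\dots,G_{s_1-1}$. It also maps the span of $E_{s_2+1},\dots,E_m$ isomorphically onto that of
$G_{s_2+1},\dots,G_m$. So this summand has no homology. The map is therefore an isomorphism on the homology of
the graded complexes, and hence on homology.

We now filter $P$ in a second way. To $\rho\otimes\tau$ assign the $v\in[\max\rho,\min\tau]$ for which $(h(v),v)$ is
lexicographically least. Passing to a face can only enlarge the interval, so the values $(h(v),v)$ define a
filtration by subcomplexes. The subquotient $P_v$ is spanned by the generators with
\[
l(v)<\max\rho\leq v\leq\min\tau<j(v).
\]
These satisfy $\min\rho\geq h(\min\tau)\geq h(v)$. We have $\beta_p(\VR(S))\leq\sum_v\dim H_p(P_v)$.

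Suppose that $l(v)<x<v\leq y$ and $x\sim y$. We claim that $v\sim y$. This is clear for $y=v$. For $y>v$, note that
$h(v)<h(x)\leq x$, so $h(v)\not\sim x$. Proposition \ref{cross} for $h(v)<x<v<y$ proves the claim.

Let $P'_v$ be the subcomplex of $P_v$ spanned by the generators in which $\rho$ avoids the open interval $(l(v),v)$.
By the claim, the remaining generators are paired by adding $v$ to $\rho$ or removing it. So $P_v/P'_v$ is the mapping
cone of an isomorphism and has no homology. In $P'_v$, every $\rho$ contains $v$. Removing it identifies $P'_v$ with
the relative chain complex of the pair
\[
\bigl(K_v(h(v),v),\ K_v(h(v),j(v))\bigr),
\]
and preserves degrees. The first complex is a nonempty simplex if it has no rows, and is acyclic by Lemma
\ref{acyclic} otherwise. Hence $H_p(P_v)\cong\tilde H_{p-1}(K_v(q(v)))$.
\end{proof}

\begin{lem}\label{stair}
Let $q=(a,b)$ be a position and $v\in[1,n]$.
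\begin{enumerate}
\item For $r\geq1$, we have $\rb_r(K_v(q))\leq\sum_{q\to q'}\rb_{r-1}(K_v(q'))$.
\item We have $\rb_0(K_v(q))\leq1$. If equality holds, then $q$ has a tip whose row lies in $(l(v),v]$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $l:=l(v)$. If $x>l$ or $y=n+1$, then $K_v(x,y)$ is a simplex, possibly without vertices. It then has no reduced
homology in degrees $\geq0$. In particular, we may assume $a\leq l$.

If $x\leq l$ and $W(x,y)=1$, then $K_v(x,y)$ is acyclic. To see this, observe that it is the link of the row $v$ in
$K([x,l]\cup\{v\},[y,n])$. By Lemma \ref{acyclic}, that complex is acyclic both with and without the row $v$.

Let $c_1,\dots,c_m$ be the tips of $q$ with row at most $l$, listed by increasing column. They are consecutive among
all tips of $q$. Put $c_0:=(l+1,b)$ and $c_{m+1}:=(a,n+1)$. The complexes $K_v(c_s)$ cover $K_v(q)$: a face without
rows lies in $K_v(c_0)$, a face without columns lies in $K_v(c_{m+1})$, and every other face $(\rho,\tau)$ satisfies
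$(\min\rho,\min\tau)\geq c_s$ for some $1\leq s\leq m$. The rows and columns of the $c_s$ are monotone, so \eqref{mv} applies.
We have $K_v(c_s)\cap K_v(c_{s+1})=K_v(c_s\vee c_{s+1})$. By the preceding two paragraphs, the only terms that can be
nonzero come from corners of $q$. This proves the first part.

The vertices of $K_v(q)$ are covered by two simplices, so $\rb_0\leq1$. If equality holds, then $K_v(q)$ has a column
$y$, and none of its rows is adjacent to any of its columns. Since $W(v,y)=1$, there is a tip $(x,y')\leq(v,y)$ of $q$.
Suppose that $x\leq l$. Then $W(x,y)=0$, so $y'<y$, and \eqref{pattern} gives $W(v,y')=1$. Thus $y'$ is a column of
$K_v(q)$ adjacent to the row $x$, a contradiction.
\end{proof}

A \emph{$p$-walk} is a vertex $v$ with $j(v)\leq n$ together with a sequence
\[
q(v)=q_0\to q_1\to\dots\to q_{p-1}
\]
such that $q_{p-1}$ has a tip whose row lies in $(l(v),v]$. We call any such tip a \emph{closing tip}.
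A vertex with $j(v)=n+1$ contributes nothing in Lemma \ref{reduce} when $p\geq1$. So Lemmas \ref{reduce} and \ref{stair}
give the following.

\begin{cor}\label{walks}
For $p\geq1$, the number of $p$-walks is at least $\beta_p(\VR(S))$.
\end{cor}

It remains to count walks. We say that two positions \emph{share a row} if some row contains an inner tip of each.

\begin{lem}\label{separate}
Let $q=(i,j)$ and $q'=(i',j')$ be positions with $j<j'$, and let $W(\alpha,j)=1$ for some $\alpha\leq i$.
Then $q$ and $q'$ share no row, provided that one of the following holds:
\begin{itemize}
\item[(a)] $i'\leq\alpha$;
\item[(b)] there is a column $b$ with $j<b<j'$, $W(i',b)=1$, and $W(\alpha,b)=0$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that they share the row $e$, and let $(e,f)$ be the inner tip of $q'$ in it. Since $q$ has an inner tip in this
row, $e>\alpha$ and $W(e,j)=0$. In case (a), $W(\alpha,f)=0$, so $(\alpha,j)$ and $(e,f)$ violate \eqref{pattern}.
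In case (b), apply \eqref{pattern} to $(i',b)$ and $(e,f)$. As $W(i',f)=0$, we get $W(e,b)=1$. Now $(\alpha,j)$ and $(e,b)$
violate \eqref{pattern}.
\end{proof}

\begin{lem}\label{two}
Distinct corners of a position $q$ share no row. There are at most $3n$ ways to choose a corner $q'$ of $q$ and a tip of
$q'$, and at most $3n$ sequences $q\to q'\to q''$.
\end{lem}
\begin{proof}
Let $(i,j)$ and $(i',j')$ be corners of $q$ with $j<j'$. The upper tip $(\alpha,j)$ defining the first satisfies
$i'\leq\alpha<i$, so Lemma \ref{separate}(a) applies. Hence $\sum_{q\to q'}\deg(q')\leq n$. There are at most $n$ corners
$q'$, and each has at most $\deg(q')+2$ tips and at most as many corners.
\end{proof}

\begin{thm}\label{odd}
For odd $p$, we have $\beta_p(\VR(S))\leq n(3n)^{(p-1)/2}$.
\end{thm}
\begin{proof}
In Corollary \ref{walks}, choose $v$, and then choose the $p-1$ steps two at a time by Lemma \ref{two}.
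\end{proof}

\subsection{Dealing With Even Degrees}
For even $p$, the argument above loses a factor of $n$. To recover it, we show that three consecutive steps have almost
linearly many choices once a few middle steps are excluded.

\begin{lem}\label{three}
Let $q_1,\dots,q_m$ be distinct corners of one position. We can discard at most $6m$ of the pairs $(t,r)$ with
$q_t\to r$ so that the sum of $\deg(r)$ over the remaining pairs is at most $2n(1+\log_2n)$.
\end{lem}
\begin{proof}
Write $q_t=(i_t,j_t)$, numbered so that $j_t$ increases and $i_t$ decreases. For $s<t$, the following hold.
\begin{itemize}
\item[(C)] If an inner tip $(a,b)$ of $q_s$ has $b\geq j_t$, then all inner tips of $q_t$ have column less than $b$.
\item[(R)] If an inner tip $(a,b)$ of $q_t$ has $a\geq i_s$, then all inner tips of $q_s$ have row less than $a$.
\end{itemize}
For (C), let $(i_t,y)$ be the lower tip defining $q_t$. Then $j_s\leq y<j_t\leq b$, so $W(a,y)=0$.
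By \eqref{pattern} for $(i_t,y)$ and $(a,b)$, we get $W(i_t,b)=1$, which proves (C). Property \eqref{pattern} is invariant
under transposition, and (R) is the transpose of (C).

To an inner tip $(a,b)$ of $q_t$, attach the intervals
\[
U:=\{s\geq t: j_s\leq b\},\qquad V:=\{s\leq t: i_s\leq a\}.
\]
Note that $\min U=\max V=t$. By (C), any two of the intervals $U$, over all $t$ and all inner tips, are nested or
disjoint. So there are fewer than $2m$ distinct ones. By (R), the same is true of the intervals $V$.
For fixed $t$, both intervals vary monotonically along the inner tips of $q_t$.

Keep the pair $(t,r)$ if both tips defining $r$ are inner and have the same $U$ and the same $V$. We discard at most $2m$
pairs because a tip is not inner, at most $2m$ because $U$ changes, and at most $2m$ because $V$ changes.

Let $(t,r)$ and $(t',r')$ be distinct kept pairs, with intervals $U,V$ and $U',V'$. Suppose that $r$ and $r'$ share a row.
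By Lemma \ref{two}, $t\neq t'$, say $t'<t$. We claim that
\begin{equation}\label{double}
|U'|\geq|U|+|V|.
\end{equation}
Let $(a,b)$ and $(\bar a,\bar b)$ be the lower and upper tips defining $r=(a,\bar b)$. Use primed letters for $r'$.
We exclude three cases.
\begin{itemize}
\item Suppose that $t'\in V$ and $t\in U'$. Then (R) gives $a'<\bar a$ and (C) gives $\bar b<\bar b'$.
Lemma \ref{separate}(a) applies to $r,r'$ with $\alpha=\bar a$.
\item Suppose that $t'\notin V$ and $t\notin U'$. Then $a<i_{t'}<\bar a'$ and $\bar b'<j_t<\bar b$.
Lemma \ref{separate}(a) applies to $r',r$ with $\alpha=\bar a'$.
\item Suppose that $t'\in V$ and $t\notin U'$. Then $\bar b'<j_t<b<\bar b$, and $i_t<\bar a'<a$ by (R).
Since $(a,b)$ is a tip of $q_t$, we have $W(\bar a',b)=0$. Lemma \ref{separate}(b) applies to $r',r$ with $\alpha=\bar a'$.
\end{itemize}
Hence $t'\notin V$ and $t\in U'$. Then $U'$ contains $\{t'\}\cup V\cup U$, and $U\cap V=\{t\}$. This proves \eqref{double}.

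By \eqref{double}, among the kept pairs with $|U|\leq|V|$, at most $1+\log_2n$ have an inner tip of $r$ in a given row.
So their degrees sum to at most $n(1+\log_2n)$. Transposition reverses the numbering of the $q_t$ and exchanges $U$ with
$V$. The same argument with columns therefore handles the pairs with $|V|\leq|U|$.
\end{proof}

For each position, mark six of its corners of largest degree, or all its corners if there are fewer than six.
This choice is made once and depends only on the position.

\begin{cor}\label{unmarked}
For every position $q$, there are $O(n\log^2n)$ sequences $q\to q'\to q''\to q'''$ in which $q''$ is an unmarked
corner of $q'$.
\end{cor}
\begin{proof}
For $1\leq D\leq n$, let $N_D$ count the sequences $q\to q'\to q''$ with $q''$ unmarked and $\deg(q'')\geq D$.
Suppose that $m$ corners $q'$ occur in them. Each of these also has six marked corners of degree at least $D$.
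Apply Lemma \ref{three} to these $m$ corners. Of the $N_D+6m$ pairs with degree at least $D$, at least $N_D$ are kept.
So $N_D\leq2n(1+\log_2n)/D$. Each $q''$ has at most $\deg(q'')+1$ corners. By Lemma \ref{two}, the number of
sequences is thus at most $3n+\sum_DN_D=O(n\log^2n)$.
\end{proof}

For the marked corners, we use both ends of the walk.

\begin{lem}\label{ends}
Let $v$ and $v'$ be distinct vertices with $j(v),j(v')\leq n$.
\begin{enumerate}
\item If $j(v)\neq j(v')$, then $q(v)$ and $q(v')$ share no row.
\item If $j(v)=j(v')$, then the intervals $(l(v),v]$ and $(l(v'),v']$ are disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, let $j(v)<j(v')$ and put $\alpha:=h(j(v))<h(v)$. If $h(v')\leq\alpha$, use Lemma \ref{separate}(a).
Otherwise $W(\alpha,v')=0$. Moreover, $h\geq h(v')>\alpha$ on $[v',j(v'))$, which forces $j(v)<v'$.
Now use Lemma \ref{separate}(b) with $b=v'$.

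For the second part, let $v<v'$. Since $v'<j(v)$, we have $h(v)\leq h(v')$. Hence $l(v')\geq v$.
\end{proof}

\begin{thm}\label{even}
For even $p\geq4$, we have $\beta_p(\VR(S))=O(n^{p/2}\log^2n)$.
\end{thm}
\begin{proof}
We count the $p$-walks in three classes.

First, suppose that $q_2$ is an unmarked corner of $q_1$. There are $n$ choices for $v$, and $O(n\log^2n)$ choices for
$q_1,q_2,q_3$ by Corollary \ref{unmarked}. By Lemma \ref{two}, the other $p-4$ steps have at most $(3n)^{(p-4)/2}$ choices.
This gives $O(n^{p/2}\log^2n)$ walks.

Second, suppose that the upper tip defining $q_1$ is not an inner tip of $q_0$. Then it is the last tip of $q_0$, so $v$
determines $q_1$. This gives at most $n(3n)^{(p-2)/2}$ walks.

In the remaining class, $q_2$ is a marked corner of $q_1$, and the upper tip $(e,f)$ defining $q_1$ is an inner tip of
$q_0$. Here we recover $v$ last. Choose the row $e$ in one of $n$ ways. By the first part of Lemma \ref{ends}, it
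determines $j:=j(v)$. Then $f$ is the first column $\geq j$ with a $1$ in row $e$. The row of $q_1$ is the first row after
$e$ that has a $1$ in the columns $[j,f)$, and the column of $q_1$ is $f$. So $q_1$ is determined, and there are at most six
choices for $q_2$.

Next choose $q_3,\dots,q_{p-1}$ and a closing tip. These are $p-2$ objects, so Lemma \ref{two} allows at most
$(3n)^{(p-2)/2}$ choices. By the second part of Lemma \ref{ends}, $j$ and the row of the closing tip determine $v$.
This gives at most $6n(3n)^{(p-2)/2}$ walks. Corollary \ref{walks} completes the proof.
\end{proof}

Theorems \ref{odd}, \ref{even}, and \ref{goff22} cover all positive degrees for sets in a square of side $4/3$, and
$\beta_0\leq n$. Proposition \ref{local} extends the bounds to all planar sets. Together with Proposition \ref{lower2},
this proves Theorem \ref{main2}.

\section{Conclusions}
We asked how fast the $p$-th Betti number of a Euclidean Rips complex can grow. In the plane, the exponent is
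$\lceil p/2\rceil$, and it is attained by rotating a pair of antipodal clusters. In higher dimensions, clusters at the
vertices of a simplex do better, and for $p\geq 2$ the exponent is $p-\Theta_p(1/d)$.

Several questions remain. We do not know whether the factor $\log^2n$ can be removed for even $p\geq4$.
The exact exponent for a given $d\geq3$ is open; already $M_{2,3}(n)$ is only confined between $\Omega(n)$ and
$O(n^{5/3})$. Finally, for $d$ much larger than $p$, our bounds place the loss in the exponent between the orders $p/d$ and
$p^3/d$, and its true dependence on $p$ is unknown.

\begin{thebibliography}{99}
\bibitem{adamaszek} M. Adamaszek. Extremal problems related to Betti numbers of flag complexes.
\emph{Discrete Appl. Math.} 173 (2014), 8--15.
\bibitem{ant} K. Adiprasito, E. Nevo, and M. Tancer. On Betti numbers of flag complexes with forbidden induced
subgraphs. arXiv:1602.01761.
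\bibitem{beers} L. Beers and M. B. Botnan. Extremal Betti numbers and persistence in flag complexes.
arXiv:2502.21294.
\bibitem{behrend} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA} 32 (1946), 331--332.
\bibitem{bonamy} M. Bonamy, \'E. Bonnet, N. Bousquet, et al. EPTAS and subexponential algorithm for maximum clique on
disk and unit ball graphs. \emph{J. ACM} 68 (2021). arXiv:2110.15419.
\bibitem{chambers} E. W. Chambers, V. de Silva, J. Erickson, and R. Ghrist. Vietoris--Rips complexes of planar point
sets. \emph{Discrete Comput. Geom.} 44 (2010), 75--90.
\bibitem{cw} B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension.
\emph{Discrete Comput. Geom.} 4 (1989), 467--489.
\bibitem{ep} H. Edelsbrunner and J. Pach. Maximum Betti numbers of \v{C}ech complexes.
\emph{Discrete Comput. Geom.} 75 (2026), 597--624.
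\bibitem{fht} M. Farber, M. Hujter, and Z. Tuza. An upper bound on the number of cliques in a graph.
\emph{Networks} 23 (1993), 207--210.
\bibitem{goff} M. Goff. Extremal Betti numbers of Vietoris--Rips complexes.
\emph{Discrete Comput. Geom.} 46 (2011), 132--155. arXiv:0910.0040.
\bibitem{gj} W. T. Gowers and B. Janzer. Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for
cliques. arXiv:2003.02754.
\bibitem{haussler} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded
Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.
\bibitem{matousek} J. Matou\v{s}ek. \emph{Geometric Discrepancy: An Illustrated Guide}. Springer, 1999.
\bibitem{mccabe} K. McCabe. Lower bounds for approximating the Vietoris--Rips filtration. arXiv:2607.06524.
\bibitem{rs} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles.
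\emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978), 939--945.
\bibitem{yamaji} H. Yamaji. On the number of maximal cliques in two-dimensional random geometric graphs: Euclidean
and hyperbolic. arXiv:2303.06301.
\end{thebibliography}

\end{document}
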